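\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\OO}{\mathcal O}

\title{Cohomology of the moduli spaces of K3 surfaces\\ of degree four, six and eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute all intersection Betti numbers of the Baily--Borel compactifications of the moduli spaces of quasi-polarized K3 surfaces of degree $4$, $6$ and $8$. We also compute the rational cohomology of these moduli spaces below the middle degree. This extends the work of Kirwan and Lee on degree $2$ to every degree in which the general K3 surface is a complete intersection. The proof stratifies the moduli space by projective models and evaluates each discriminant up to codimension nine.
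\end{abstract}

\section{Introduction and results}

Let $\F_d$ be the coarse moduli space of complex K3 surfaces with a primitive nef class $H$ of square $d=2g-2>0$. It is a $19$-dimensional arithmetic quotient of a domain of type IV. We write $\F_d^*$ for its Baily--Borel compactification. All cohomology has rational coefficients.

Kirwan and Lee \cite{KL} computed the cohomology of $\F_2$ and the intersection cohomology of $\F_2^*$ in 1989. Canning, Oprea and Pandharipande \cite{COP} revisited that calculation, determined the Chow ring of $\F_2$, and named $\F_4$ as the next case. As far as we know, the Betti numbers have not been determined for any $d>2$. The rank of $H^2(\F_d)$ is known, and there are general vanishing and generation theorems in low degree \cite{BLMM}. The GIT models for $d=4,6,8$ are studied in \cite{LO,LT}. Kirwan's method has also been applied to Enriques surfaces \cite{For} and cubic fourfolds \cite{Si}.

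We treat $d=4,6,8$ without geometric invariant theory. The cohomology of $\F_d$ is pure up to degree $18$, so it is enough to know the Hodge--Deligne polynomial $e(\F_d)\in\mathbf Z[x,y]$ up to loci of codimension $10$. We cut $\F_d$ into strata, each of which is the quotient of a discriminant complement in a vector space, and apply a truncated inclusion--exclusion to each discriminant. Resolving a discriminant by marking its bad points is Vassiliev's method \cite{Vas}. Truncated versions appear in \cite{VW,Tom}, and in \cite{Zhe} together with a stratification by scrolls.

The strata are as follows.
\begin{itemize}
\item $\mathcal U$ consists of the unigonal surfaces.
\item $\mathcal H_n$ consists of the double covers of the Hirzebruch surface $\mathbb F_n$. We write $\mathcal H_0'$ when $H$ is symmetric in the two rulings.
\item $\mathcal C_4$ and $\mathcal C_{222}$ consist of the quartics and of the intersections of three quadrics.
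\item $\mathcal Q_r$ consists of the cubic sections of a quadric threefold of rank $r$.
\item $\mathcal T_{e_1e_2e_3}$ consists of the anticanonical divisors in the scroll $\PP(\bigoplus\OO_{\PP^1}(e_i))$.
\end{itemize}
Put $u=(xy)^{-1}$. The symbol $O(u^m)$ denotes terms of total degree at most $-2m$.

\begin{prop}\label{strata}
For $d=4,6,8$, the space $\F_d$ is the disjoint union of the strata listed for $d$ in Table \ref{t1}. Each stratum $\mathcal S$ satisfies
\[
u^{19}e(\mathcal S)=\frac{u^c\,(1-\delta)}{\prod_i(1-u^{d_i})}+O(u^{10}).
\]
\end{prop}

\begin{table}[ht]\centering
\caption{The strata, with their codimensions $c$.}\label{t1}
\begin{tabular}{c|c|c|l|l}
$\mathcal S$&$d$&$c$&$d_i$&$\delta$\\\hline
$\mathcal U$&$4,6,8$&1&$1,2$&$0$\\
$\mathcal H_0'$&4&1&$1,2,4$&$u^8$\\
$\mathcal H_0$&8&1&$1,2,2$&$u^8$\\
$\mathcal H_1$&6&1&$1,1,2$&$u^7+2u^8$\\
$\mathcal H_2$&$4,8$&2&$1,1,2$&$u^4$\\
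$\mathcal H_3$&6&2&$1,1,2$&$u^2$\\
$\mathcal C_4$&4&0&$1,2,3,4$&$u^7+2u^8+5u^9$\\
$\mathcal Q_5$&6&0&$1,2,4$&$u^7+3u^8+5u^9$\\
$\mathcal Q_4$&6&1&$1,1,2,4$&$u^5+u^7+4u^8$\\
$\mathcal T_{200}$&6&3&$1,1,2,2$&$2u^4+2u^5-u^6$\\
$\mathcal T_{111}$&8&1&$1,2,2,3$&$2u^7+6u^8$\\
$\mathcal T_{210}$&8&2&$1,1,1,2$&$u^3+u^6+3u^7$\\
$\mathcal C_{222}$&8&0&$1,2,2,3,3,4,5,6$&$u^6+4u^7+12u^8+20u^9$
\end{tabular}
\end{table}

Adding the strata gives our main result.

\begin{teo}\label{main}
Let $d\in\{4,6,8\}$. The groups $IH^k(\F_d^*)$ vanish for all odd $k$, and $H^k(\F_d)=0$ for odd $k\le17$. For $0\le j\le9$,
\[
H^{2j}(\F_d)\cong\QQ(-j)^{\oplus\beta_j},\qquad
\dim IH^{2j}(\F_d^*)=\dim IH^{38-2j}(\F_d^*)=\beta_j,
\]
where $\beta_j$ is given by
\[
\begin{array}{c|cccccccccc}
j&0&1&2&3&4&5&6&7&8&9\\\hline
d=4&1&3&5&9&13&19&24&30&34&36\\
d=6&1&4&8&15&23&35&47&61&70&73\\
d=8&1&4&8&18&29&48&68&94&111&117
\end{array}
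\]
\end{teo}

By the theorem of Looijenga \cite{Loo} and Saper--Stern \cite{SS}, $IH^\bullet(\F_d^*)$ computes the $L^2$-cohomology of $\F_d$. We therefore obtain the following.

\begin{cor}
The numbers in Theorem \ref{main} give the dimensions of all $L^2$-cohomology groups of $\F_4$, $\F_6$ and $\F_8$. In particular, these spaces carry no nonzero square-integrable harmonic form of odd degree.
\end{cor}

\begin{rk}
The values $\beta_1=3,4,4$ are the known Picard numbers \cite{BLMM,LT}. For plane sextics the same method gives $\delta=u^8+2u^9$ and $d_i=1,2,3$. Adding $\mathcal U$ recovers the numbers $1,2,3,5,6,8,10,12,13,14$ of \cite{COP} for $\F_2$.
\end{rk}

\begin{rk}
We do not determine the ordinary cohomology groups $H^k(\F_d)$ for $k\ge19$.
\end{rk}

\subsection*{Outline}
Section 2 recalls the projective models and their singularities. Section 3 sets up the inclusion--exclusion. Proposition \ref{strata} is proved in Section 4, and Theorem \ref{main} in Section 5.

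\section{Notation and preliminary lemmas}

\subsection{Densities}
The polynomial $e$ is taken with compact supports, so it is additive on constructible sets and $e(\mathbf A^1)=u^{-1}$. If $G\subset GL_m$ acts on $Y$, put
\[
e[Y/G]=e(Y\times^GGL_m)/e(GL_m).
\]
We use three standard facts.
\begin{itemize}
\item If $G$ is connected, then $e[Y/G]=e(Y)/e(G)$.
\item For a representation $V$, we have $e[V/G]=u^{\dim G-\dim V}\sum_i\dim H^{2i}(BG)\,u^i$.
\item If the stabilizers are finite and the orbits are the fibres of a morphism onto $\mathcal S$, then $e[Y/G]=e(\mathcal S)$.
\end{itemize}
The last fact holds because the orbit maps of a connected group identify the rational cohomology of all the fibres with that of the group.

Fix a representation $V$. For a constructible $G$-set $Y$, its \emph{density} and \emph{codimension} are
\[
\delta(Y)=e[Y/G]\big/e[V/G],\qquad \operatorname{codim}Y=\dim V-\dim Y.
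\]
We apply these both to subsets of $V$ and to incidence varieties over $V$. For connected $G$, we simply have $\delta(Y)=u^{\dim V}e(Y)$.

If $Y$ has codimension $m$, then $\delta(Y)=O(u^m)$. If moreover its components are unirational and permuted transitively by $G$, then $\delta(Y)=u^m+O(u^{m+1})$. Every component counted below is visibly unirational.

\subsection{Projective models}
We recall the classification of Mayer and Saint-Donat \cite{SD} for a quasi-polarized K3 surface $(S,H)$ with $g=3,4,5$.

If $|H|$ has base points, then $H=gE+\Gamma$ for an elliptic pencil $E$ with section $\Gamma$. Otherwise $|H|$ defines a morphism of degree $2$ or $1$.

In degree $2$, the image is a smooth scroll or a cone, and its ruling comes from an elliptic pencil with $E\cdot H=2$. The Veronese surface and the quartic cone occur only when $H$ is divisible by $2$. Thus $S$ is the minimal resolution of a double cover of $\mathbb F_n$, with $n\le3$ and $n\equiv g-1\pmod 2$. The branch curve lies in $|-2K|$ and has simple singularities.

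In degree $1$, the image has only rational double points (RDPs). It is a quartic if $g=3$, and a cubic section of a unique quadric, of rank at least $3$, if $g=4$. If $g=5$, it is an intersection of three quadrics, unless the quadrics containing it cut out a cubic threefold scroll.

For a quadric of rank $3$ and for a cubic scroll, the unique ruling by planes cuts out an elliptic pencil $\pi:S\to\PP^1$ with $E\cdot H=3$. Then $S$ maps birationally onto an anticanonical divisor of $\PP(\pi_*\OO(H))$. This divisor has trivial dualizing sheaf, so it is normal with only RDPs. The possible types are $(2,0,0)$, $(1,1,1)$ and $(2,1,0)$, since every anticanonical divisor in type $(3,0,0)$ is reducible.

This gives the decomposition in Proposition \ref{strata}. Each stratum is the orbit space $(V\setminus\Sigma)/G$, with finite stabilizers. Here $V$ is the vector space of equations, $G$ is the group of coordinate changes and rescalings, and the \emph{discriminant} $\Sigma$ consists of the equations that do not define a surface with at most RDPs. Up to isogeny, the reductive quotients of the groups are:
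\begin{center}
\begin{tabular}{l|c|c|l}
&$\dim V$&$\dim G$&\\\hline
$\mathcal U$&22&4&$SL_2\times\mathbf G_m$\\
$\mathcal H_0$, $\mathcal H_0'$&25&7&$SO_4\times\mathbf G_m$, $O_4\times\mathbf G_m$\\
$\mathcal H_1,\mathcal H_2,\mathcal H_3$&$25,25,26$&$7,8,9$&$GL_2\times\mathbf G_m$\\
$\mathcal C_4$&35&16&$GL_4$\\
$\mathcal Q_5$, $\mathcal Q_4$&30&$11,12$&$SO_5\times\mathbf G_m$, $O_4\times\mathbf G_m^2$\\
$\mathcal T_{200}$&30&14&$GL_2\times GL_2$\\
$\mathcal T_{111}$&30&12&$SL_2\times GL_3$\\
$\mathcal T_{210}$&30&13&$SL_2\times\mathbf G_m^3$\\
$\mathcal C_{222}$&63&44&$GL_3\times SL_6$
\end{tabular}
\end{center}
These data give the columns $c$ and $d_i$ of Table \ref{t1}. It remains to prove that
\[
\delta(\Sigma)=\delta+O(u^{10-c}).
\]
We call a set \emph{negligible} if it has codimension at least $10-c$.

\subsection{Singularities}
For a power series $f$, write $f_i$ for its part of degree $i$ and $f[m]$ for the coefficient of a monomial $m$.

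\begin{lem}\label{types}
An isolated complete intersection surface singularity fails to be an RDP exactly when it has one of the following mutually exclusive types.
\begin{itemize}
\item[(a)] The embedding dimension is at least $4$.
\item[(b)] It has an equation $f(x,y,z)$ with $f_2=0$.
\item[(c)] It has an equation with $f_2=z^2$ and $f_3|_{z=0}=0$.
\item[(d)] It has an equation with $f_2=z^2$, with $f_3|_{z=0}$ a nonzero multiple of $y^3$, and with
\begin{equation}\label{d}
f[x^4]=\tfrac{a^2}4,\quad f[x^3y]=\tfrac a2f[xyz],\quad
f[x^5]=\tfrac a2f[x^3z]-\tfrac{a^2}4f[xz^2],
\end{equation}
where $a=f[x^2z]$.
\end{itemize}
\end{lem}
\begin{proof}
If $f_2$ has rank at least $2$, the singularity is of type $A_n$. If $f_2=z^2$, completing the square gives $z^2+h(x,y)$ with $h_3=f_3|_{z=0}$. By the classification of simple singularities, this is an RDP unless $h_3=0$, or $h_3$ is a multiple of $y^3$ and $h[x^4]=h[x^3y]=h[x^5]=0$. These three equations are \eqref{d}.
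\end{proof}

In type (d), we denote the direction of the $x$-axis by $v$.

\section{The discriminant up to codimension nine}

Consider any stratum other than $\mathcal U$. Let $X_f$ be the scheme defined by $f\in V$, and let $N\subset V$ be the set of $f$ for which $X_f$ is not a normal surface. For $\tau\in\{a,b,c,d\}$, let $I_\tau$ be the set of pairs $(f,p)$ such that $X_f$ satisfies condition $(\tau)$ at $p$, whether or not $p$ is an isolated singularity. Let $I_\tau^\circ\subset I_\tau$ be the part where $f\notin N$.

\begin{prop}\label{sieve}
We have
\[
\delta(\Sigma)=\delta(N)+\delta(I_a^\circ)+\delta(I_b^\circ)+\delta(I_c^\circ)+\delta(I_d^\circ)+O(u^{10-c}).
\]
\end{prop}
\begin{proof}
By Lemma \ref{types}, the map $\bigsqcup I_\tau^\circ\to\Sigma\setminus N$ is surjective with finite fibres. So it suffices to show that the normal $X_f$ with more than one non-rational singular point form a negligible set.

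Such a surface has trivial dualizing sheaf and $H^1(\OO)=0$. By Umezu's theorem \cite{Ume}, it has exactly two non-rational points, both simple elliptic, and its minimal resolution $Y$ is ruled over an elliptic curve. The two exceptional elliptic curves $D_1,D_2$ satisfy $-K_Y=D_1+D_2$, so they are disjoint sections. Both singularities are complete intersections, hence $-D_i^2\le4$.

It follows that $Y$ is obtained from a ruled surface $\PP(\OO\oplus L)$ by $-K_Y^2\le8$ blow-ups along the two sections. The curve, the bundle $L$ and the points depend on at most $1+1+8-1=9$ parameters modulo translations. Since $\operatorname{Pic}X_f$ is countable, each isomorphism class accounts for countably many $G$-orbits. The set in question therefore has dimension at most $\dim G+9=\dim V-(10-c)$.
\end{proof}

We bound the non-normal loci by marking points on a singular curve.

\begin{lem}\label{curves}
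Let $W$ be a family of equations, and let $Z\subset W$ consist of members that are singular along some irreducible curve $\Gamma$. Suppose that the tuples $(f,p_1,\dots,p_k)$, with $f\in Z$ and the $p_i$ general on $\Gamma$, lie in a set of dimension at most $\dim W-m$. Then $Z$ has codimension at least $m+k$ in $W$.

In particular, let $W$ be a linear system on a threefold that surjects onto the $1$-jets at such $k$-tuples of smooth points. Then $Z$ has codimension at least $2k$.
\end{lem}
\begin{proof}
The fibres over $Z$ have dimension at least $k$. In the second statement, $m=4k-3k$.
\end{proof}

\begin{cor}\label{nonplanar}
For $\mathcal C_4$, $\mathcal Q_5$ and $\mathcal Q_4$, the surfaces singular along an irreducible non-planar curve have codimension at least $10$.
\end{cor}
\begin{proof}
Take five general points of the curve. Any four of them are linearly independent. If all five are independent, cubics clearly surject onto their $1$-jets. Otherwise they form a projective frame in a $\PP^3$. No cubic surface is singular at all points of a frame, and a frame imposes independent conditions on quadrics. So cubics again surject onto the $1$-jets, and hence so do quartics. Apply Lemma \ref{curves}.
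\end{proof}

\begin{rk}\label{jets}
Suppose that $V$ surjects onto the $3$-jets at every point of a homogeneous threefold. At a fixed point, types (b) and (c) have densities $u^{10}$ and $u^{11}(1-u^3)$. So $I_b$ and $I_c$ are irreducible of codimensions $7$ and $8$. The set $I_d$ is cut out by \eqref{d} in an irreducible set of codimension $6$.

We will also meet points where the only constraint on the $3$-jet is $f_3(n)=0$, for one tangent direction $n$. Then $I_c$ gains a second component of codimension $8$, on which the plane $z=0$ contains $n$. The four conditions $f[x^3]=f[x^2y]=f[xy^2]=a=0$ stay independent unless $v=n$, in which case one of them is lost.
\end{rk}

\section{The discriminants of the strata}

This section proves Proposition \ref{strata}. \emph{Relative codimension} means codimension inside the set $I_\tau$ under discussion.

\subsection{Unigonal surfaces and double covers}
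For $\mathcal U$, the space $V$ consists of Weierstrass coefficients of degrees $8$ and $12$. Non-minimal equations have codimension $4+6-1=9$. Equations with identically zero discriminant have codimension $17$. So $\Sigma$ is negligible.

On $\mathbb F_n$, write the branch curve as $\sum_{i=0}^4a_i(t)w^i$, where $\deg a_i=4+(i-2)n$ and $w=0$ is the negative section when $n\geq1$. The set $N$ consists of the non-reduced curves.
\begin{itemize}
\item A double negative section means $a_0=a_1=0$. This is a subspace of codimension $7,4,2$ for $n=1,2,3$.
\item A double fibre has codimension $9$ for $n\le1$ and $8$ for $n=2$. For $n=3$ it forces $a_1=0$.
\item Any other irreducible double curve $D$ gives codimension $h^0(-2K)-h^0(-2K-2D)-\dim|D|\ge11$.
\end{itemize}

Away from the negative section, $V$ surjects onto the $4$-jets, except that the vertical fourth power is missing for $n=3$. So quadruple points give one component of $I_c^\circ$, of codimension $8$. For type (d), the conditions on the $4$-jet alone give codimension at least $8$. For $n\le1$, the condition on $x^5$ raises this to $9$. Thus type (d) is negligible.

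On the negative section, a point of multiplicity at least $3$ forces $a_0=0$. Type (d) then forces $t^4\mid a_1$, so $a_1=0$. Type (c) forces $t^3\mid a_1$, which is compatible with $a_1\ne0$ only for $n=1$. In that case it gives one more component of $I_c^\circ$, of codimension $9-1=8$.

Proposition \ref{sieve} now gives the five rows $\mathcal H$ of Table \ref{t1}.

\subsection{Quartics}
A double line has codimension $13-4=9$. A quartic singular along a plane curve of higher degree contains the plane or has a double conic, and both loci have codimension $12$. By Corollary \ref{nonplanar}, $\delta(N)=u^9+O(u^{10})$.

Let $p=[1:0:0:0]$. A quartic $x_0f_3+f_4$ of type (b) is normal unless $f_3$ and $f_4$ share a factor or a singular point. This has relative codimension at least $4$.

For type (c), consider the system $\epsilon x_0^2z^2+x_0zq+f_4$. It surjects onto the $1$-jet at each point with $z\ne0$. A singular curve inside $z=0$ requires that $f_4|_{z=0}$ vanish, or that it have a multiple root at which $q$ vanishes. By Lemma \ref{curves}, the non-normal members have relative codimension at least $2$.

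For type (d), the first two equations of \eqref{d} determine two coefficients of $f_4$. The third reads
\[
a\,(2f[x^3z]-af[xz^2])=0.
\]
This gives two components of codimension $9$. In both, we may add to $f_4$ any form in $(y,z)^2$, and the general member is not singular along the $x$-axis. By Bertini's theorem it is normal.

Listing the terms in the order $N,b,c,d$, we find
\[
\delta=u^9+(u^7+u^8+u^9)+(u^8+u^9)+2u^9.
\]

\subsection{Cubic sections of a quadric}
At a smooth point $p$, write the quadric as $x_0w=\varphi(x,y,z)$, where $\varphi$ has rank $3$ or $2$. In the chart $x_0=1$, the elements of $V$ are
\[
f=f_0+f_1+f_2+f_3+\varphi h_2+\varphi^2h_1+\varphi^3h_0,
\]
with arbitrary forms $f_i,h_i$ of degree $i$.

Lines through $p$ correspond to the points of the conic $\varphi=0$. From the displayed form, being singular along such a line imposes $11$ conditions, or $10$ if the line passes through the vertex of the quadric. Being singular along a smooth plane section imposes $30-13=17$ conditions, and so has codimension $11$.

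\medskip\noindent\emph{Rank $5$.}
The lines form a $\PP^3$. The system singular along one line surjects onto the $1$-jet at every point off that line. So a second singular curve costs at least two more conditions, and $\delta(N)=u^8+u^9+O(u^{10})$.

In type (b), $f$ is an arbitrary cubic in $x,y,z,w$. This system surjects onto the $1$-jets at any two points with $w\ne0$. A singular curve in $w=0$ is a line through $p$, unless $\varphi$ divides $f_3$. Such a line requires a point of the conic at which $f_3$ is singular and $h_2$ vanishes. Hence the non-normal members have relative codimension at least $3$.

In type (c), the system contains $z^2\ell$ and $w^2\ell$ for all linear forms $\ell$. The locus $z=w=0$ consists of at most two lines. Along each of them, singularity requires that both $\partial_zf_3$ and $h_2$ vanish. So the non-normal members have relative codimension at least $2$.

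In type (d), suppose first that $\varphi(v)\ne0$. Then \eqref{d} determines $h_2[x^2]$, $h_2[xy]$ and $h_1[x]$, which gives one component of codimension $9$. If $\varphi(v)=0$, then \eqref{d} becomes
\begin{equation}\label{dq}
a=0,\qquad\varphi[xy]\,h_2[x^2]=0.
\end{equation}
When $h_2[x^2]=0$, the surface is singular along the $x$-axis. The case $\varphi[xy]=0$ gives a second component of codimension $9$.

In both components we may add multiples of $z^3$, $w^3$ and $zy^2$. By Bertini's theorem, the general member is smooth off $z=w=0$. It is not singular along either line of that locus, so it is normal. Therefore
\[
\delta=(u^8+u^9)+(u^7+u^8+u^9)+(u^8+u^9)+2u^9.
\]

\medskip\noindent\emph{Rank $4$.}
Here codimension $9$ is negligible. The cubics singular at the vertex form a subspace $V_0\subset\Sigma$ of codimension $5$. We count $V_0$ separately and apply Proposition \ref{sieve} to its complement. There the vertex, if it lies on $X_f$, is a hypersurface point whose quadratic part has rank at least $2$.

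Containing a plane has codimension $9$. The lines missing the vertex form one $G$-orbit, as do the lines through it. They give loci of codimensions $11-3=8$ and $10-2=8$, and neither is contained in $V_0$. So $N\setminus V_0$ contributes $2u^8$.

The stabilizer $P$ of a smooth point has $\dim H^2(BP)=3$, while $\dim H^2(BG)=2$. Hence $\delta(I_b)=u^7+u^8+O(u^9)$. Inside $I_b$, the subspace $V_0$ has relative codimension $4$. So does the locus where $\varphi$ and $f_3$ share a factor. The argument used in rank $5$ then shows that $N$ has relative codimension at least $2$.

The general member of $I_c$ is normal, as before, and misses the vertex. Equations \eqref{d} and \eqref{dq} again show that $I_d$ has codimension at least $9$. Thus
\[
\delta=u^5+2u^8+(u^7+u^8)+u^8.
\]

\subsection{Divisors in scrolls}
Use a coordinate $t$ on the base and coordinates $\xi,\eta,\zeta$ on the fibres. The coefficient of $\xi^i\eta^j\zeta^k$ in $f$ is a polynomial in $t$ of degree at most $ie_1+je_2+ke_3+4-g$. An irreducible singular curve inside a fibre is a line, unless $X_f$ contains that fibre.

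\medskip\noindent\emph{Type $(2,0,0)$.}
Here codimension $7$ is negligible. On $\xi\ne0$ all $3$-jets occur, and so does $t^4$. By Remark \ref{jets}, types (b), (c) and (d) are negligible there.

Take four general points on a non-vertical singular curve meeting $\xi\ne0$. Impose $f=\partial_\eta f=\partial_\zeta f=0$ at all four, and $\partial_tf=0$ at three of them. The coefficients of $\xi^3,\xi^2\eta,\xi^2\zeta$ have degrees $6,4,4$, so these $15$ conditions are independent. Lemma \ref{curves} gives codimension at least $7$. A vertical double line not contained in $\xi=0$ has codimension $10-3=7$.

Let $C(\eta,\zeta)=f|_{\xi=0}$, a cubic with constant coefficients. The remaining non-normal members are of two kinds. Either $C=0$, or $C\ne0$ has a multiple root along which $\partial_\xi f$ vanishes for all $t$. Hence
\[
\delta(N)=u^4+u^4(1+u)(1-u^2)+O(u^7).
\]

Now let $f\notin N$ have a singular point at $t=\xi=\zeta=0$, $\eta=1$, with quadratic part of rank at most $1$. Write $f=C(1,\zeta)+\xi b(t)+\cdots$. Then $b$ is a nonzero multiple of $t^2$.

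Suppose the rank is $1$. If the kernel is not $\xi=0$, the cubic part on the kernel contains $\xi t^2$ but not $t^3$, so it is neither zero nor a cube. If the kernel is $\xi=0$, the cubic part on it is a nonzero multiple of $\zeta^3$. But then $a\ne0=f[t^4]$, so \eqref{d} fails.

Only type (b) remains. It imposes seven linear conditions and two inequations at a point of $\PP^1\times\PP^1$, and $f$ determines that point. Its density is therefore $u^5(1+u)^2(1-u)^2+O(u^7)$. In total, $\delta=2u^4+2u^5-u^6$.

\medskip\noindent\emph{Type $(1,1,1)$.}
Here $f=C_0+tC_1+t^2C_2$ with plane cubics $C_i$, and codimension $9$ is negligible.

Reducible forms have codimension at least $9$. Double lines $\PP^1\times\{\mathrm{pt}\}$ contribute $u^7+u^8$, because a second singular curve costs at least two conditions by Lemma \ref{curves}. Vertical double lines have codimension $11-3=8$ and contribute $u^8$.

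Any other singular curve $\Gamma$ of an irreducible $f$ projects onto a multiple component $\gamma$ of $C_1^2-4C_0C_2$. This sextic is not a square, so $\gamma$ is a line or a conic. The restriction of $f$ to $\PP^1\times\gamma$ has the form $h(\alpha t+\beta)^2$, with $\alpha/\beta$ non-constant.
\begin{itemize}
\item For a line, this has codimension $12-5-2=5$. The vanishing of the normal derivative on $\Gamma$ adds five conditions.
\item For a conic, it has codimension $21-8-5=8$. The normal derivative adds at least one condition.
\end{itemize}
So $\delta(N)=u^7+2u^8+O(u^9)$.

Remark \ref{jets} applies with $n=\partial_t$. It gives $\delta(I_b)=u^7+2u^8$ and $\delta(I_c)=2u^8$, up to $O(u^9)$. Let $B$ be the union of the fibre and the horizontal line through $p$.

The system of type (b) surjects onto the $1$-jet at each point off $B$. A singular curve inside $B$ imposes at least two conditions. So the non-normal members have relative codimension at least $2$.

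In type (c), the monomials of order at least $4$ have base locus $B$. In each component, the general member has a reduced fibre through $p$ and is not singular along the horizontal line. Hence it is normal.

For type (d) there are three cases.
\begin{itemize}
\item If $v$ is neither horizontal nor vertical, the three equations \eqref{d} are independent.
\item If $v$ is vertical, which is one condition, then $a=0$. Moreover, either $z=0$ is the fibre or $f[x^3y]=0$ is a further condition.
\item If $v$ is horizontal, then $a=0$ and $X_f$ is singular along the horizontal line.
\end{itemize}
So $I_d^\circ$ is negligible, and $\delta=2u^7+6u^8$.

\medskip\noindent\emph{Type $(2,1,0)$.}
Here codimension $8$ is negligible. In the chart $\xi=1$, write $f=A\zeta^2+B\zeta+C$. Let $o$ be the point at infinity of the $(t,\eta)$-plane through which the lines $t=\mathrm{const}$ pass. Then $A$ is any linear polynomial, $B$ any cubic through $o$, and $C$ any quintic singular at $o$.

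Let $\sigma$ be the section $\xi=\eta=0$. The surface is singular along $\sigma$ exactly when $A=0$. The subspaces $\{A=0\}$ and $\{\xi\mid f\}$ of $N$ have codimensions $3$ and $6$, and they meet in codimension $8$. They contribute $u^3+u^6$, and we now work outside them.

A non-vertical singular curve meeting $\xi\ne0$ gives a multiple component of $D=B^2-4AC$ that is not a line through $o$. Sextic forms that are singular at $o$ and have such a component depend on at most $2+12=14$ parameters. Given $A$ and $D$, the cubic $B$ is determined modulo $A$ up to sign, and it determines $C$. So $(A,B)$ depends on at most $3+5$ parameters if $A(o)\ne0$, and on at most $2+6$ otherwise. This locus has codimension at least $30-22=8$.

Containing a fibre has codimension $8$, as does a vertical double line missing $\sigma$. A vertical double line that meets $\sigma$ and is not contained in $\xi=0$ forces $A=0$.

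In the chart $\eta=1$, the restriction $f|_{\xi=0}$ is an arbitrary polynomial of degree at most $2$ in $(t,\zeta)$. The derivative $\partial_\xi f|_{\xi=0}$ is an arbitrary cubic with no $\zeta^3$ term. A singular curve here is a line of the $(t,\zeta)$-plane. Non-vertical lines give codimension $5+4-2=7$, and vertical lines give $5+3-1=7$. Together they contribute $2u^7$.

We turn to the isolated singularities. On $\sigma$, the quadratic part of a singular point contains $\xi t$ but not $t^2$, so it has rank at least $2$.

On the rest of $\xi=0$, types (b) and (c) have codimension $8$. In type (d), the form $f_3$ is divisible by $\xi$, so $y=\xi$ and $a=0$. Then the cubic $\partial_\xi f$ vanishes to order $4$ on the $x$-axis, and the surface is singular along that axis.

On $\xi\ne0$, Remark \ref{jets} applies with $n=\partial_\zeta$, so type (c) is negligible. Type (d) is negligible too. For non-vertical $v$ this follows from the presence of $t^4$ and $t^5$. For vertical $v$ it follows from the extra condition $a=0$.

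Type (b) gives one component of codimension $7$. Its general member has $A\neq0$ and a smooth conic $f|_{\xi=0}$. On $\xi\ne0$ its base locus is the line $t=\eta=0$, along which the term $\eta\zeta^2$ makes it generically smooth. So it is normal. In total, $\delta=u^3+u^6+3u^7$.

\subsection{Nets of quadrics}
An element $f\in V$ is a triple of quadrics on $\mathbf C^6$. Write $Q_\lambda=\sum\lambda_iQ_i$, and let $\Phi(p,p')\in\mathbf C^3$ be the associated bilinear map. A point $p\in X_f$ is singular if some $Q_\lambda$ is singular at $p$. Along an irreducible singular curve $\Gamma$, we choose such a $\lambda$ as a rational map $\Gamma\dashrightarrow\PP^2$. Codimension $10$ is negligible.

\medskip\noindent\emph{Step 1: the components of $N$.}
Define four closed subsets of $N$.
\begin{itemize}
\item $N_1$: the scheme $X_f$ is singular along a line.
\item $N_2$: some $Q_\lambda$ has rank at most $2$.
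\item $N_3$: the scheme $X_f$ contains a plane.
\item $N_4$: some $Q_\lambda$ is singular along a plane, on which the net has rank at most $1$.
\end{itemize}
We claim that the rest of $N$ is negligible. Let $\Pi$ be the span of a singular curve $\Gamma$ that is not a line.

Suppose that $\Pi$ is a plane not contained in $X_f$. Then $\Gamma$ is a conic and the net has rank $1$ on $\Pi$, which has codimension $10-9=1$. The normal derivatives of the pencil containing $\Pi$ form a $3\times2$ matrix of binary quadratics on $\Gamma\cong\PP^1$. This matrix must have rank at most $1$. Such matrices with kernel $\OO(-k)$ have codimension $8+k$. The case $k=0$ is $N_4$, and the others are negligible.

If $\dim\Pi\ge3$ and $\lambda$ is constant, then $f\in N_2$. So assume that $\lambda$ is not constant.

If $\dim\Pi\ge4$, take five independent points $p_i$ with distinct $\lambda(p_i)$. In a basis containing the $p_i$, they impose $40$ independent conditions on $\Phi$, and they depend on $35$ parameters. Lemma \ref{curves} gives codimension at least $10$.

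If $\dim\Pi=3$, let $r$ be the rank of the net on $\Pi$.
\begin{itemize}
\item The case $r\le1$ has codimension $18-8=10$.
\item If $r=2$, a quartic complete intersection curve would be non-reduced along $\Gamma$. This is impossible, since $\deg\Gamma\ge3$.
\item If $r=3$, then $\Gamma$ is a twisted cubic, which has codimension $21-20=1$, and the restricted net determines $\lambda$. The tensors $\lambda(p)\otimes p$ span a space of dimension at least $5$. So the two normal directions impose at least $10$ more conditions.
\end{itemize}
This proves the claim.

\medskip\noindent\emph{Step 2: the density of $N$.}
Pairs $(f,\Lambda)$ with $\Lambda$ a line in $X_f$ have density $u(1+u+2u^2+\cdots)$. The normal derivatives give an arbitrary map $M:\OO_\Lambda^3\to\OO_\Lambda(1)^4$, with $24$ coefficients. The line is singular exactly when $M$ is not injective.

Maps of generic rank at most $1$ have codimension $14$. Maps of generic rank $2$ have kernel $\OO(-k)$ with $k\le2$, and are counted as follows.
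\[
\begin{array}{c|c|c|c}
k&\text{choices of kernel}&\OO^3/\text{kernel}&\text{density}\\\hline
0&u^{-2}(1+u+u^2)&\OO^2&u^6+u^7+u^8\\
1&u^{-5}(1+u+\cdots)&\OO\oplus\OO(1)&u^7+u^8\\
2&u^{-8}(1+\cdots)&\OO(1)^2&u^8
\end{array}
\]
The last column is given up to $O(u^9)$. Pairs with a singular line therefore have density
\[
u^7(1+u+2u^2)(1+2u+3u^2)+O(u^{10})=u^7+3u^8+7u^9+O(u^{10}).
\]

We check that triples $(f,\Lambda,\Lambda')$ with two singular lines are negligible. Containing both lines has codimension $2$.

If the lines are skew, the condition on $M$ adds $6$. The map $M$ determines two rows of the map $M'$ for $\Lambda'$, and the other two rows are free. Their vanishing would cost $12$ conditions, so we may assume the determined rows are not both zero. Evaluating a suitable minor of $M'$ at two points then adds two conditions.

Suppose instead that $\Lambda=\langle p_0,p_1\rangle$ and $\Lambda'=\langle p_0,p_2\rangle$. If $\Phi(p_1,p_2)\ne0$, we need two $3\times2$ matrix pencils with a common member to have rank at most $1$. This adds at least $5+3$ conditions. The equation $\Phi(p_1,p_2)=0$ itself adds $3$. In that case two $3\times3$ pencils must be singular, which adds at least $4+1$.

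Hence $\delta(N_1)=u^7+3u^8+7u^9+O(u^{10})$.

Quadrics of rank at most $2$ have density $u^{10}+O(u^{12})$. Letting $\lambda$ vary gives $\delta(N_2)=u^8+u^9+O(u^{10})$. Outside codimension $2$ in $N_2$, the only singular curve is the quartic curve in the singular $\PP^3$ of $Q_\lambda$, by Lemma \ref{curves}. This curve is also integral outside codimension $2$. So $N_2$ meets $N_1\cup N_3\cup N_4$ negligibly.

The sets $N_3$ and $N_4$ are irreducible of codimension $9$. By Bertini's theorem, their general members are singular exactly along a smooth plane cubic and a smooth conic, respectively, with Jacobian of rank $2$ there. Therefore
\begin{equation}\label{eN}
\delta(N)=u^7+4u^8+10u^9+O(u^{10}).
\end{equation}

\medskip\noindent\emph{Step 3: type (a).}
Here the $3\times5$ Jacobian at $p$ has rank at most $1$, so
\[
\delta(I_a)=u^6\,\frac{1-u^3}{(1-u)^2}+O(u^{10}).
\]
A point together with a pencil singular there imposes $13$ conditions and depends on $7$ parameters. Two such points give codimension $25-14$ or $24-12$, according as the pencils differ or agree. So $I_a\to V$ is injective outside a negligible set.

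We now intersect its image with $N$. It does not contain $N_3$ or $N_4$, and it meets $N_2$ in codimension at least $11$. A singular line not through $p$ gives codimension at least $6+1+4$, because three rows of $M$ remain free.

If $p$ lies on the singular line, then $M$ drops to rank $1$ at $p$. This costs two conditions for $k=0$ and for $k=1$, and it cannot happen for $k=2$. Only $k=0$ matters, and it gives one component of codimension $9$. Thus
\begin{equation}\label{ea}
\delta(I_a^\circ)=u^6+2u^7+3u^8+2u^9+O(u^{10}).
\end{equation}

\medskip\noindent\emph{Step 4: hypersurface points.}
Pairs $(f,p)$ with Jacobian of rank $2$ have density $u(1+2u+3u^2+\cdots)$. We normalize them as
\[
Q_1=x_0s-\varphi_1,\qquad Q_2=x_0t-\varphi_2,\qquad Q_3=\varphi_3,
\]
where the $\varphi_i$ are arbitrary quadrics in $x,y,z,s,t$. Write
\[
\alpha_i=\varphi_i|_{s=t=0}\quad(i=1,2),\qquad\varphi_3=A+sL_1+tL_2+C(s,t),
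\]
with $A$ and $L_i$ forms in $x,y,z$. Solving for $s$ and $t$ gives a local equation, again denoted by $f$, with
\[
f_2=A,\qquad f_3=\alpha_1L_1+\alpha_2L_2.
\]
We need two observations.

(i) Let $v\in\ker A$ satisfy $\alpha_1(v)=\alpha_2(v)=0$. The line through $p$ in direction $v$ lies in $X_f$. It is singular if $L_1(v)=L_2(v)=0$. Otherwise we may arrange that $L_2(v)=0$. Expanding $dQ_1\wedge dQ_2\wedge dQ_3$ in $x_0$ then shows that the line is singular exactly when
\begin{equation}\label{line}
d\alpha_1(v)=0,\qquad\partial_t\varphi_1(v)\cdot d\alpha_2(v)=0.
\end{equation}

(ii) Suppose that $Q_\lambda$ is singular at $p'$, with $\lambda\ne(0:0:1)$. Then $\lambda_1s+\lambda_2t$ vanishes at $p'$. So the pair $(p',\lambda)$ depends on only six parameters.

\medskip\noindent\emph{Step 5: type (b).}
Here $A=0$, so $\delta(I_b)=u^7+2u^8+3u^9+O(u^{10})$. Let $T=\{s=t=0\}$, and let $\Gamma$ be a singular curve.

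Suppose that $\Gamma\not\subset T$ and $\lambda\not\equiv(0:0:1)$. Two general points of $\Gamma$ impose at least $7+7-1$ conditions on the $\varphi_i$. By (ii) and Lemma \ref{curves}, the relative codimension is at least $3$. It is also at least $3$ when $Q_3$ has a singular point outside $T$.

The scheme $X_f\cap T$ consists of lines through $p$, unless the $\alpha_i$ share a factor, which has relative codimension $4$. In (i), the case \eqref{line} has relative codimension $5-2=3$. The case $L_i(v)=\alpha_i(v)=0$ is irreducible of relative codimension $2$. Hence
\begin{equation}\label{eb}
\delta(I_b^\circ)=u^7+2u^8+2u^9+O(u^{10}).
\end{equation}

\medskip\noindent\emph{Step 6: type (c).}
Here $A$ is a nonzero multiple of $z^2$. Let bars denote restriction to $z=0$. The condition is $\bar\alpha_1\bar L_1+\bar\alpha_2\bar L_2=0$, an equation in ten coefficients.

Let $r$ be the rank of $(\bar L_1,\bar L_2)$. For $r=0,1,2$, the solutions have densities $u^4$, $u^4+u^5$ and $u^4-u^5$, up to $O(u^6)$. Hence $\delta(I_c)=3u^8+6u^9+O(u^{10})$. We must find the non-normal loci of relative codimension at most $1$.

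Let $J=(z,s,t)$, and let $\Pi$ be the plane it defines. We may add any quadric of $J$ to $\varphi_1$ and $\varphi_2$, and any quadric of $J^2$ to $\varphi_3$.

Suppose that $\Gamma\not\subset\Pi$. If $\lambda\not\equiv(0:0:1)$, a general point of $\Gamma$ imposes seven conditions. By (ii) and Lemma \ref{curves}, the relative codimension is at least $2$. Otherwise $\Gamma\subset\operatorname{Sing}Q_3$, and we distinguish three cases.
\begin{itemize}
\item For $r=2$, we have $\operatorname{Sing}Q_3=\{p\}$.
\item For $r=1$, it is a line in $\Pi$, except in codimension $1$, where it is a plane. General $Q_1,Q_2$ meet that plane in finitely many points outside $\Pi$.
\item For $r=0$, it equals $\Pi$, unless the ternary form $\varphi_3(z,s,t)$ is degenerate. This gives one non-normal divisor.
\end{itemize}

Suppose that $\Gamma\subset\Pi$. The case $\bar\alpha_1=\bar\alpha_2=0$ has relative codimension at least $2$. Otherwise $\Gamma$ is one of finitely many lines as in (i), and \eqref{line} imposes at least two conditions. There remains the case in which all the $\bar\alpha_i$ and $\bar L_i$ have a common zero. It gives one divisor for $r=0$, one for $r=1$, and none for $r=2$.

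Removing these three divisors, we obtain
\begin{equation}\label{ec}
\delta(I_c^\circ)=3u^8+3u^9+O(u^{10}).
\end{equation}

\medskip\noindent\emph{Step 7: type (d).}
Triples $(f,p,v)$ with $A$ of rank $1$ and $v\in\PP(\ker A)$ have codimension $3$. We must impose the six equations $f[x^3]=f[x^2y]=f[xy^2]=0$ and \eqref{d}, with $f[y^3]\neq0$. Write $[m]_i$ for $\varphi_i[m]$.

Suppose first that $\alpha_1(v)$ and $\alpha_2(v)$ are not both zero. Normalize $[x^2]_1=1$ and $[x^2]_2=0$. The first three equations are
\[
[xs]_3=0,\qquad[ys]_3+[xt]_3[xy]_2=0,
\]
\[
[ys]_3[xy]_1+[yt]_3[xy]_2+[xt]_3[y^2]_2=0.
\]
\begin{enumerate}
\item If $[xt]_3\ne0$, the six equations determine in turn $[xs]_3$, $[ys]_3$, $[y^2]_2$, $[s^2]_3$, $[ys]_2$ and $[s^2]_2$.
\item If $[xt]_3=0$, then $[ys]_3=0$. Since $f[y^3]=[yt]_3[y^2]_2\ne0$, we get $[xy]_2=0$. Now $a=[zs]_3$, and the first two equations of \eqref{d} become $[s^2]_3=a^2/4$ and $[xs]_2=\frac a2[xz]_2$. They imply the third. So there are again six conditions.
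\end{enumerate}

Suppose next that $\alpha_1(v)=\alpha_2(v)=0$, which is two conditions. By (i), we may normalize $[xs]_3=0$ and $[xt]_3=1$. Since $f$ vanishes on the $x$-axis, the equations reduce to
\[
[xy]_2=[xz]_2=0,\qquad[y^2]_2+[ys]_3[xy]_1=0,\qquad[xs]_2[xy]_1=0.
\]
If $[xs]_2=0$, then $dQ_2$ and $dQ_3$ are proportional along the $x$-axis, so $f\in N$. This leaves one case.
\begin{enumerate}
\item[3.] $[xy]_1=0$.
\end{enumerate}

Cases 1, 2 and 3 are irreducible of codimension $9$. They contain the following members, where $\psi$ is a general quadric in $y,z,s,t$.
\[
\begin{array}{c|ccc}
&\varphi_1&\varphi_2&\varphi_3\\\hline
1&x^2+\psi&xy+zs+t^2&z^2+xt-ys\\
2&x^2+\psi&y^2+s^2+t^2&z^2+yt\\
3&xz+\psi&xs+yz+t^2&z^2+xt+ys
\end{array}
\]
In rows 1 and 3, the pencil $\varphi_2-\mu\varphi_3$ degenerates exactly when $\mu^5=1$, so its base surface in $\PP^4$ is smooth. In row 2, that surface is a cone over a smooth curve, with vertex $[1:0:0:0:0]$.

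This point is the only base point of $\psi$. It does not lie on $\varphi_1=0$ in rows 1 and 2, and the three differentials are independent there in row 3. By Bertini's theorem, the hyperplane section $x_0=0$ of $X_f$ is smooth, so $X_f$ is normal. Hence
\begin{equation}\label{ed}
\delta(I_d^\circ)=3u^9+O(u^{10}).
\end{equation}

Adding \eqref{eN}, \eqref{ea}, \eqref{eb}, \eqref{ec} and \eqref{ed} gives $\delta=u^6+4u^7+12u^8+20u^9$. This completes the proof of Proposition \ref{strata}.\qed

\section{From the stratification to cohomology}

The boundary of $\F_d^*$ has codimension $18$, which gives the usual comparison of $IH^k$ with $H^k$ for $k\le17$. We need to go one degree further. For related results on weights in the cohomology of locally symmetric varieties, see \cite{Ma}.

\begin{lem}\label{pure}
The restriction map $IH^k(\F_d^*)\to H^k(\F_d)$ is bijective for $k\le18$ and injective for $k=19$. Its image is pure of weight $k$.
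\end{lem}
\begin{proof}
We may pass to a neat normal subgroup of finite index and take invariants at the end. So let $F\subset F^*$ be the resulting smooth variety and its compactification. By the decomposition theorem, the restriction map factors through the cohomology of a smooth compactification. This proves the last assertion.

The boundary consists of modular curves and points. Let $U$ be the complement of the boundary points, with inclusions $j:F\to U$ and $i:U\to F^*$. Deligne's construction gives
\[
IC_U=\tau_{\le17}Rj_*\QQ,\qquad IC_{F^*}=\tau_{\le18}Ri_*IC_U.
\]
So $IH^k(F^*)\to IH^k(U)$ is bijective for $k\le18$ and injective for $k=19$. Also $IH^k(U)=H^k(F)$ for $k\le17$, and there is an exact sequence
\[
0\to IH^{18}(U)\to H^{18}(F)\to H^0(U,R^{18}j_*\QQ)\to IH^{19}(U)\to H^{19}(F).
\]
It remains to show that $H^0(U,R^{18}j_*\QQ)=0$.

Over a boundary curve, the toroidal boundary divisor is a family of abelian varieties $A$ isogenous to $E^{17}$, where $E$ is the universal elliptic curve. Its normal bundle is anti-ample on the fibres \cite{AMRT}. The stalk of $R^{18}j_*\QQ$ is the group $H^{18}$ of the associated circle bundle over $A$.

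By hard Lefschetz, $H^{16}(A)\to H^{18}(A)$ is bijective. The Gysin sequence therefore embeds the stalk in
\[
H^{17}(A)=\textstyle\bigwedge^{17}\big(H^1(E)^{\oplus17}\big).
\]
The monodromy group is Zariski dense in $SL_2$, and $-1\in SL_2$ acts on this space by $-1$. Hence there are no nonzero invariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $\F_d$ has finite quotient singularities. So it satisfies rational Poincar\'e duality, and $H^k(\F_d)$ has weights at least $k$. Thus
\[
u^{19}e(\F_d)=\sum_{k,p,q}(-1)^k\,h^{p,q}\big(H^k(\F_d)\big)\,x^{-p}y^{-q}.
\]
Let $m\le19$. By Lemma \ref{pure}, weight $m$ occurs only in $H^m(\F_d)$. The terms with $p+q=m$ therefore give the Hodge numbers of $W_mH^m(\F_d)$, with no cancellation. For $m\le18$, this is all of $H^m(\F_d)$.

By Proposition \ref{strata}, the left side is a polynomial in $u$, up to $O(u^{10})$. So $H^m(\F_d)=0$ for odd $m\le17$, and $W_{19}H^{19}(\F_d)=0$. For $j\le9$, the group $H^{2j}(\F_d)$ has type $(j,j)$, and its dimension is the coefficient of $u^j$.

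Table \ref{t2} lists these coefficients for each stratum. Adding the rows belonging to each $d$ gives the numbers $\beta_j$. Lemma \ref{pure} then determines $IH^k(\F_d^*)$ for $k\le19$, and Poincar\'e duality gives the remaining degrees.
\end{proof}

\begin{table}[ht]\centering
\caption{The coefficient of $u^j$ in $u^{19}e(\mathcal S)$.}\label{t2}
\begin{tabular}{c|c|rrrrrrrrrr}
$\mathcal S$&$d$&0&1&2&3&4&5&6&7&8&9\\\hline
$\mathcal U$&$4,6,8$&0&1&1&2&2&3&3&4&4&5\\
$\mathcal H_2$&$4,8$&0&0&1&2&4&6&8&10&12&14\\\hline
$\mathcal C_4$&4&1&1&2&3&5&6&9&10&12&9\\
$\mathcal H_0'$&4&0&1&1&2&2&4&4&6&6&8\\\hline
$\mathcal Q_5$&6&1&1&2&2&4&4&6&5&5&$-1$\\
$\mathcal Q_4$&6&0&1&2&4&6&10&13&18&21&23\\
$\mathcal T_{200}$&6&0&0&0&1&2&5&8&12&14&17\\
$\mathcal H_1$&6&0&1&2&4&6&9&12&16&19&21\\
$\mathcal H_3$&6&0&0&1&2&3&4&5&6&7&8\\\hline
$\mathcal C_{222}$&8&1&1&3&5&9&14&23&29&34&26\\
$\mathcal T_{111}$&8&0&1&1&3&4&7&9&14&15&16\\
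$\mathcal T_{210}$&8&0&0&1&3&7&12&19&27&36&42\\
$\mathcal H_0$&8&0&1&1&3&3&6&6&10&10&14
\end{tabular}
\end{table}

\end{document}
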